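\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\emb}{\operatorname{emb}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Faster Algorithm and the Exact Degree Threshold for Tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study order-$p$ tensor PCA, $p\ge3$, with signal-to-noise ratio $\lambda n^{-p/4}$, in the whole range between constant $\lambda$ and the information-theoretic scale. First, we achieve strong detection and strong recovery in time $n^{O(1)}(n/\ell_*)^{(1+\epsilon)\ell_*}$, where $\ell_*$ is an explicit multiple of $\lambda^{-4/(p-2)}$. For $p=4$ we have $\ell_*=1/(2\lambda^2)$, whereas the noise in the Kikuchi matrix has larger norm than the signal at every fixed level below $4\ell_*$. Second, we determine up to a factor $1+o(1)$ the degree that a polynomial needs for detection and for recovery. Earlier results located the tradeoff only up to constant factors.
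\end{abstract}

\tableofcontents

\section{Introduction}

Tensor PCA, introduced in \cite{RM14}, asks for a rank-one signal hidden in a Gaussian tensor. For a fixed integer $p\ge3$ one observes
\begin{equation}\label{eq-model}
 \bm Y=\kappa x^{\otimes p}+\bm G,\qquad \kappa=\lambda n^{-p/4},
\end{equation}
where $x$ is uniform on $\{-1,+1\}^n$ and $\bm G$ is symmetric Gaussian noise. The two tasks are to detect the signal and to recover it. Exhaustive search does both once $\lambda\gg n^{-(p-2)/4}$ \cite{RM14}, while the known efficient algorithms need $\lambda$ to be roughly constant \cite{HSS15}. In between, time can be traded for signal. Level $\ell$ of the Kikuchi hierarchy \cite{WAM19,Has20} costs about $\binom n\ell$ and succeeds when $\ell\ge\lambda^{-4/(p-2)}\operatorname{polylog}(n)$.

Li \cite{Li25} removed the logarithmic factor for constant $\lambda$. By counting subhypergraphs, he obtained strong detection and weak recovery in time $n^{C(\lambda)}$ for every $\lambda>0$. Kothari and Xu \cite{KX26} showed that Kikuchi level $O(\lambda^{-4/(p-2)})$ suffices, for levels up to $n^{\delta}$ with a small $\delta>0$. For even $p$, Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKN26} extended the underlying norm bound to levels $O(n/\log^2n)$. Results of the same type for sparse noisy XOR appear in \cite{Mao26,SH26}. In the other direction, polynomials need degree $\Omega(\lambda^{-4/(p-2)})$ for detection \cite{KWB22} and, in restricted ranges, for recovery \cite{KMW24,FS26}. All of these bounds leave a constant factor undetermined, and for algorithms that factor sits in the exponent.

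Put $\alpha=\frac{p-2}2$, $a_-=\lfloor p/2\rfloor$, $a_+=\lceil p/2\rceil$, and
\begin{equation}\label{eq-constants}
 \beta=\frac{(\alpha+1)^{\alpha+1}}{\alpha^\alpha},\qquad
 \nu=\frac{a_-!\,a_+!}{\sqrt{a_-a_+}},\qquad
 \ell_*=\Big(\frac{\nu}{\beta\lambda^2}\Big)^{1/\alpha},\qquad
 D_*=\frac ep\Big(\frac{(p-1)!}{\lambda^2}\Big)^{1/\alpha}.
\end{equation}
Throughout, $\lambda=\lambda_n$ is known and we assume only that
\begin{equation}\label{eq-range}
 \lambda=O(1)\qquad\text{and}\qquad\lambda^2n^\alpha\to\infty .
\end{equation}
The second condition says that $\lambda$ is above the information-theoretic scale, or equivalently that $\ell_*$ and $D_*$ are $o(n)$.

\begin{thm}[Informal]\label{thm-informal}
Assume \eqref{eq-range}.
\begin{enumerate}
\item[(1)] For every $\epsilon>0$, strong detection and strong recovery can be achieved in time $n^{C(p,\epsilon)}(n/\ell_*)^{(1+\epsilon)\ell_*}$. The recovery is exact if $\lambda^2n^\alpha\gg\log n$.
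\item[(2)] If $\lambda\to0$, the degree needed for detection is $(1+o(1))D_*$. The degree needed for recovery is also determined up to a factor $1+o(1)$, and it equals $(1+o(1))D_*$ when $D_*\gg\log n$. At both thresholds the performance jumps from trivial to asymptotically perfect.
\end{enumerate}
\end{thm}

In the setting of \cite{Li25}, part (1) gives exact recovery with $C(\lambda)=(1+o(1))\ell_*$ as $\lambda\to0$. For instance, $\ell_*=8/(27\lambda^4)$ for $p=3$ and $\ell_*=1/(2\lambda^2)$ for $p=4$. For even $p$, no improvement of the norm bounds in \cite{KX26,BKN26} can give this exponent. The signal in the Kikuchi matrix exceeds the noise in norm only at levels at least $2^{4/(p-2)}\ell_*$ (Proposition~\ref{prop-kikuchi}). For $p=4$ and small $\lambda$, our running time is thus at most about the fourth root of what that criterion can give. Different accelerations of the Kikuchi method are proposed in \cite{Has26} and, for sparse XOR of large arity, in \cite{GHOS25}.

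\subsection{Detection and recovery in tensor PCA}

As in \cite{Li25}, we take $\bm G_e=(p!)^{-1/2}\sum_{\pi\in\mathfrak S_p}\widetilde{\bm G}_{\pi e}$ for $e\in[n]^p$, where $\widetilde{\bm G}$ has i.i.d.\ standard normal entries and $\pi$ permutes coordinates. Thus $\E[\bm G_e\bm G_{e'}]=\#\{\pi:\pi e=e'\}$. We write $\Pb$ for the law of \eqref{eq-model} and $\Qb$ for the law of $\bm G$.

\begin{DEF}
A test achieves \emph{strong detection} if its error probabilities under $\Pb$ and $\Qb$ tend to $0$. An estimator $\widehat x\in\{-1,+1\}^n$ achieves \emph{strong recovery} if $|\langle\widehat x,x\rangle|/n\to1$ in probability, and \emph{exact recovery} if $\Pb(\widehat x=\pm x)\to1$.
\end{DEF}

Running times count arithmetic operations and random samples. If $\bm G'$ is an independent copy of $\bm G$, then given $x$ the tensors $\sqrt t\,\bm Y+\sqrt{1-t}\,\bm G'$ and $\sqrt{1-t}\,\bm Y-\sqrt t\,\bm G'$ are independent instances with parameters $\sqrt t\,\lambda$ and $\sqrt{1-t}\,\lambda$. We call this standard operation \emph{splitting}.

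\subsection{Subhypergraph counts}\label{sec-networks}

Following \cite{Li25}, we count weighted hypergraphs in which all vertices except some leaves have degree two. We describe them by their duals, which are tensor networks as in \cite{KMW24}.

A \emph{network} has $d$ \emph{nodes} with $p$ \emph{ports} each. Of these ports, $r$ are numbered \emph{roots}, and the others are paired into \emph{links}. Loops and parallel links are allowed. Given distinct $y_1,\dots,y_r\in[n]$, a \emph{labeling} writes $y_j$ on root $j$ and writes distinct letters from $[n]\setminus\{y_1,\dots,y_r\}$ on the links. Node $j$ then reads a tuple $w^j\in[n]^p$, and we call $w=(w^1,\dots,w^d)$ the \emph{word} of the labeling.

Write $x^e=x_{e_1}\cdots x_{e_p}$. The map $\bm Y_e\mapsto x^e\bm Y_e$ preserves the law of the noise, turns the signal into $\bm 1$, and multiplies $\prod_j\bm Y_{w^j}$ by $x_{y_1}\cdots x_{y_r}$. We may therefore take $x=\bm 1$ when we compute moments of such counts.

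The cost of a count is governed by the number of links that are open at one time when the nodes are processed in order. Its statistical power is governed by the number of non-isomorphic networks. The networks of \cite{Li25} are built from blocks that meet in single links. Ours keep about $\ell$ links open throughout, and each node is attached to one recent node and otherwise to a large pool of older links. This design is modeled on the normal form of Cartier and Foata \cite{CF69}. It allows the order of the nodes to be reconstructed from the network, which controls the overlaps between two networks. We do not prove that our statistic concentrates. We show that it points toward $x$ with small but sufficient probability, and then amplify by resampling the noise.

\subsection{Connections to the low-degree polynomial framework}

The low-degree framework \cite{HS17,KWB22,SW22} measures the difficulty of a problem by the degree that a polynomial needs to solve it. It was shown in \cite{KWB22} that the low-degree advantage is bounded below one multiple of $\lambda^{-4/(p-2)}$ and unbounded for growing degrees above another. Our detection lower bound is the same computation with the constant retained.

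As stressed in \cite{Li25}, a large advantage does not by itself give a test. For large degrees, the natural statistic fluctuates too much under $\Pb$. We observe that its Hermite coefficients are rational functions of the degree, and we cancel them by a signed combination of several degrees. Our recovery lower bound starts, as in \cite{FS26}, from the cumulant bound of \cite{SW22}. Estimating cumulants through the components of a pairing yields the exact constant for all degrees $o(n)$.

\subsection{Notation and paper organization}

We write $(m)_j=m(m-1)\cdots(m-j+1)$, $\mu=\lambda^2/p!$ and $\theta^2=\kappa^2/p!=\mu n^{-p/2}$. The constant $D_*$ enters through the identity
\begin{equation}\label{eq-stirling}
 \mu^k(pk/e)^{pk/2}(e/k)^k=(k/D_*)^{\alpha k}.
\end{equation}
We also use $(N/e)^{N/2}\le(N-1)!!\le\sqrt2\,(N/e)^{N/2}$ for even $N$. For $w\in([n]^p)^d$, the Wick product $\wick{\bm Y^w}=\E_{\bm G'}\prod_j(\bm Y_{w^j}+\sqrt{-1}\,\bm G'_{w^j})$ is a real polynomial of degree $d$. Wick's formula states that
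\begin{equation}\label{eq-wick}
 \E\big[\wick{\bm G^w}\,\wick{\bm G^{w'}}\big]=\#\{\text{bijections of ports that map nodes to nodes and }w\text{ to }w'\}.
\end{equation}

Section~\ref{sec-main} constructs the statistic and states the results. Section~\ref{sec-stat} contains the moment estimates, and Section~\ref{sec-color} completes the algorithm. The lower bounds are proved in the appendices.

\section{Main results and discussions}\label{sec-main}

\subsection{The statistic and its algorithmic guarantees}

\begin{DEF}
Let $K$ be even. A \emph{gadget} is a tree on $K$ nodes with a distinguished node, its \emph{top}. Half of the nodes have sign $+$ and half have sign $-$. A node of sign $\pm$ has $a_\pm$ numbered in-ports and $a_\mp$ numbered out-ports. The first in-port of every node except the top is linked to an out-port of its parent. The first in-port and the first out-port of the top are left unlinked and are called \emph{spine ports}. The other unlinked ports are \emph{pool ports}. Let $\mathcal G_K$ be the set of gadgets, up to isomorphisms preserving signs and port numbers.
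\end{DEF}

Every gadget has $\alpha K$ pool in-ports and $\alpha K$ pool out-ports.

\begin{lemma}\label{lem-gadget}
We have $\liminf_{K\to\infty}|\mathcal G_K|^{1/K}\ge2\beta$, where $K$ ranges over even integers.
\end{lemma}
\begin{proof}
Take a top of sign $-$ and attach to its second out-port a tree with $K-1$ nodes, $K/2$ of them positive. The generating function of such trees satisfies $F=z\,(t(1+F)^{a_-}+(1+F)^{a_+})$, where $z$ marks nodes and $t$ marks positive nodes. By Lagrange inversion their number is $\frac1{K-1}\binom{K-1}{K/2}\binom{pK/2-a_+}{K-2}=(2\beta)^{K+o(K)}$.
\end{proof}

Fix $\epsilon\in(0,1/2)$ and define $\gamma>0$ by $e^{\gamma}=(1+\epsilon)^{\alpha/2}$. Fix an even $K$ with $|\mathcal G_K|^{1/K}\ge2\beta e^{-\gamma}$, and then an integer $B\ge K+2$. Set
\[
 g=(p-1)r,\quad J=\alpha Kg,\quad \ell=BJ,\quad \Lambda=n/\ell,\quad T_0=B+K+1,\quad T=\lceil\gamma^{-1}\log\Lambda\rceil,
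\]
where $r$ is the least positive even integer for which $\ell\ge(1+\epsilon)\ell_*$. Then $\ell\le(1+\epsilon)\ell_*+O(1)$ and $r=\Theta(\ell)$. By \eqref{eq-range}, $\Lambda$ and $T$ tend to infinity. By \eqref{eq-constants},
\begin{equation}\label{eq-gain}
 \Gamma:=\frac{\lambda^2\ell^\alpha|\mathcal G_K|^{1/K}}{2\nu}\ \ge\ e^\gamma\ \ge\ \Lambda^{1/T}.
\end{equation}

\begin{DEF}\label{def-network}
The random network $\sigma$ is built as follows.
\begin{enumerate}
\item[(1)] For each of $T$ \emph{layers} and each of $g$ \emph{threads}, place an independent uniform gadget. Within a thread, link the spine out-port of layer $t$ to the spine in-port of layer $t+1$.
\item[(2)] Add $r$ nodes of sign $+$, called \emph{heads}. Head $j$ carries root $j$. Its other $p-1$ ports are in-ports, linked to the last spine out-ports of the $j$-th group of $p-1$ threads.
\item[(3)] For $t=T_0+1,\dots,T$ in turn, link each pool in-port of layer $t$ to a uniformly chosen unused pool out-port in the layers $1,\dots,t-K-1$.
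\item[(4)] Pair the $JT_0+g$ remaining in-ports uniformly among themselves. Do the same with the $JT_0$ remaining out-ports.
\end{enumerate}
The links added in (1) and (2) are \emph{spine links}. Together with the links inside the gadgets they form the \emph{tree links}. The links in (3) are \emph{regular}. The links in (4) are \emph{exceptional}, and we call the two kinds \emph{initial} and \emph{final}, respectively.
\end{DEF}

Each step in (3) has at least $J(t-K-1)-J(t-T_0)=\ell$ choices. The number of choices does not depend on earlier steps, so $\sigma$ is uniform on its support. There are at most $2\ell$ exceptional links, and the number of nodes is
\begin{equation}\label{eq-size}
 d=gKT+r\le3\ell T/B=o(n).
\end{equation}
Split $\bm Y$ into $\bm Y^+$ and $\bm Y^-$, each with parameter $\lambda/\sqrt2$, and define
\begin{equation}\label{eq-Phi}
 \Phi(y_1,\dots,y_r)=\E_{\sigma,w}\prod_{j=1}^d\frac{\sqrt2}{\kappa}\,\bm Y^{\operatorname{sign}(j)}_{w^j},
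\end{equation}
where $w$ is the word of a uniform labeling of $\sigma$. Our statistic is the vector $\varphi\in\mathbb R^n$ with $\varphi_y=\Phi(1,\dots,r-1,y)$ for $y\ge r$ and $\varphi_y=0$ for $y<r$.

\begin{proposition}\label{prop-moment}
For every fixed $x$, we have $\E\langle\varphi,x\rangle^2\ge(\frac12-o(1))\,n\,\E\|\varphi\|^2$.
\end{proposition}

\begin{proposition}\label{prop-compute}
In time $n^{O(1)}e^{pd}\Lambda^{(1+(K+4)/B+o(1))\ell}$ one can compute a random vector $\widetilde\varphi$ such that, for every fixed $x$ and all large $n$,
\[
 \Pb\big(|\langle\widetilde\varphi,x\rangle|>\tfrac12\sqrt n\,\|\widetilde\varphi\|\big)\ge10^{-d}.
\]
The probability is over both $\bm G$ and the internal randomness.
\end{proposition}

Write $\bm Y[u]\in\mathbb R^n$ for the contraction of $\bm Y$ with $u^{\otimes(p-1)}$. Let $\rho=\sqrt{1-\epsilon}$. In the following algorithm, all parameters are those defined above for $\rho^2\lambda$ in place of $\lambda$.

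\medskip\noindent\textbf{Algorithm 1} (detection and recovery).
\begin{enumerate}
\item Split $\bm Y$ into $\bm Y_1$ and $\bm Y_2$, with parameters $\rho\lambda$ and $\sqrt\epsilon\,\lambda$.
\item Repeat $\lceil n\,20^{d/(1-\rho)}\rceil$ times, with fresh randomness: compute $\widetilde\varphi$ from $\rho\bm Y_1+\sqrt\epsilon\,\bm G'$ and, if it is nonzero, keep the candidate $u=\widetilde\varphi/\|\widetilde\varphi\|$.
\item If no candidate satisfies $\|\bm Y_1[u]\|\ge2^{-p}\rho\lambda n^{p/4}$, output ``null''. Otherwise take one that does, put $u'=\bm Y_1[u]/\|\bm Y_1[u]\|$, and output ``planted'' and $\widehat x=\operatorname{sign}(\bm Y_2[u'])$.
\end{enumerate}

\begin{thm}\label{thm-algorithm}
Assume \eqref{eq-range} and let $\epsilon_0>0$. For suitable constants $\epsilon,K,B$ and large $n$, Algorithm~1 runs in time $n^{C(p,\epsilon_0)}(n/\ell_*)^{(1+\epsilon_0)\ell_*}$ and achieves strong detection and strong recovery. It achieves exact recovery if $\lambda^2n^\alpha/\log n\to\infty$.
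\end{thm}

For even $p$, the level-$L$ Kikuchi matrix is indexed by the $L$-subsets of $[n]$. Its $(U,V)$ entry is $\bm Y_{U\triangle V}$ if $|U\triangle V|=p$, and $0$ otherwise. By \eqref{eq-model} it is the sum of a signal part and a noise part. The guarantees of \cite{WAM19,KX26,BKN26} require the signal part to have the larger norm.

\begin{proposition}\label{prop-kikuchi}
Let $p\ge4$ be even, and fix $\lambda>0$ and $L$ with $p/2\le L<2^{4/(p-2)}\ell_*$. With probability $1-o(1)$, the noise part has larger spectral norm than the signal part.
\end{proposition}

\begin{remark}
We do not prove that $\ell_*$ is the best possible exponent. Proposition~\ref{prop-kikuchi} concerns the norm criterion only, and does not locate the point at which the Kikuchi matrix first has an outlier. Unlike the spectral method, Algorithm~1 does not certify the absence of a signal.
\end{remark}

\subsection{The exact degree thresholds}

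For $r\in\{0,1,2\}$ let $\chi=x_1\cdots x_r$, and let $D_r\ge D_*$ be the solution of
\begin{equation}\label{eq-Dr}
 (D_r/D_*)^{\alpha D_r}=n^{r/2}.
\end{equation}
Then $D_0=D_*$ and $D_r\le\max(eD_*,2\log n)$. For $r\ge1$ we have $D_r\to\infty$. Moreover $D_r\sim D_*$ if $D_*\gg\log n$, and $D_r\sim\frac r{p-2}\frac{\log n}{\log\log n}$ if $r\ge1$ and $\lambda$ is constant.

\begin{thm}\label{thm-degree}
Assume \eqref{eq-range} and fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(1)] Suppose $\lambda\to0$. Every polynomial $f$ of degree at most $(1-\epsilon)D_*$ satisfies $|\E_\Pb f-\E_\Qb f|\le o(1)\sqrt{\operatorname{Var}_\Qb f}$. Some polynomial $f$ of degree at most $(1+\epsilon)D_*$ satisfies $\E_\Qb[f^2]+\E_\Pb[(f-1)^2]=o(1)$.
\item[(2)] Let $r=1$ for odd $p$ and $r=2$ for even $p$. Then
\[
 \inf_{\deg f\le(1-\epsilon)D_r}\E_\Pb[(f-\chi)^2]=1-o(1),\qquad
 \inf_{\deg f\le(1+\epsilon)D_r}\E_\Pb[(f-\chi)^2]=o(1).
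\]
\end{enumerate}
\end{thm}

For even $p$ we estimate $x_1x_2$ because the global sign of $x$ is not identifiable.

\section{Statistical analysis of subhypergraph counts}\label{sec-stat}

\subsection{Proof of Proposition~\ref{prop-moment}}

Take $x=\bm1$. Implied constants in this subsection may depend on $p,\epsilon,K,B$.

Let $A$ be a set of $k$ nodes of $\sigma$, of which $s$ are heads. A \emph{leg} of $A$ is a port of $A$ that is linked to a node outside $A$. Let $b$ be the number of legs. Then $v=(pk-s+b)/2$ links meet $A$.

Let $\sigma'$ be an independent copy of $\sigma$. An \emph{embedding} of $A$ is an injection of its ports into those of $\sigma'$ that maps nodes to nodes of the same sign, links inside $A$ to links, each root to the root with the same number, and the legs to non-root ports no two of which are linked. Let $\emb(A)$ be the expected number of embeddings over $\sigma'$.

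\begin{lemma}\label{lem-emb}
For every $\sigma$ and $A$,
\[
 \emb(A)\le T^{O(\ell+b)}\Big(\frac{\nu}{|\mathcal G_K|^{1/K}\ell^\alpha}\Big)^k\ell^{(b-s)/2}.
\]
\end{lemma}
\begin{proof}
Given an embedding, call a port of $A$ \emph{marked} if it is a leg or if its link is mapped to an exceptional link. The \emph{record} of the embedding lists the marked ports. For each of them it gives the layer, the element of $\mathcal G_K$ and the port of that element to which it is mapped, or else the port of the head. It does not give the thread. There are at most $b+4\ell$ marked ports, and $\sum_{j\le2\ell}\binom{pd}j\le T^{O(\ell)}$ by \eqref{eq-size}. Hence there are $T^{O(\ell+b)}$ records.

Give a node at depth $j$ in a gadget of layer $t$ the \emph{level} $t+j$. A tree link that does not enter a head raises the level by exactly one. A regular link into layer $t$ starts at level at most $t-2$, so it raises the level by at least two. We pull directions, levels and types of links back from $\sigma'$ to $A$. We claim that they are determined by the record, whatever $\sigma'$ is.

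\emph{Directions.} The unmarked links of $A$, directed from out-port to in-port, form an acyclic digraph. Heads, and only heads, are mapped to heads, so the in-degree of each node is determined by its sign and the record. If two such orientations differed, the links on which they differ would have equal in- and out-degree at every node. They would then contain a directed cycle, which is impossible.

\emph{Levels.} The level of a non-head node with a marked port is given by the record. Any other non-head node has level one more than the maximum over its in-neighbors. So the levels are determined by induction along the digraph.

\emph{Types.} An unmarked link is a tree link exactly when it enters a head or raises the level by one. For a node with a marked port, the record tells whether it is a top. Any other non-head node is a top exactly when one of its outgoing tree links enters a top or a head. So the tops, and with them the spine links, are determined by backward induction. This proves the claim.

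Now fix a record. The non-spine tree links divide the non-head nodes of $A$ into \emph{pieces} of at most $K$ nodes, each mapped into one gadget in a known layer. There are $O(\ell+b)$ heads and pieces with a marked port, and each has $O(1)$ possible maps on its ports.

A piece with no marked port is mapped onto a whole gadget, so there are $k/K-O(\ell+b)$ such pieces. For each of them, the gadget and the map are determined by numbering its ports. The directions and the first in-ports are known, so the number of choices is at most
\[
 \big((a_--1)!\,a_+!\,(a_+-1)!\,a_-!\big)^{K/2}=\nu^K.
\]

It remains to choose the threads. The tree links of $A$ form a forest with, say, $c$ components, exactly $s$ of which contain a head. The threads of these $s$ components are already determined. Each other component lies in a single thread, which gives $g^{c-s}\le\ell^{c-s}$ choices.

We have now specified the image of every port, and we bound the probability that $\sigma'$ accepts this specification. The unmarked pieces occupy distinct positions, and each finds the required gadget there with probability $1/|\mathcal G_K|$, independently. Condition on all gadgets, and let $i$ be the number of non-tree links inside $A$. Each prescribed regular link has conditional probability at most $1/\ell$. In a uniform pairing of $N\ge\ell$ ports, $j$ prescribed links have probability
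\[
 \frac1{(N-1)(N-3)\cdots(N-2j+1)}\le\big((N-1)!!\big)^{-2j/N}\le(e/\ell)^j .
\]
So all $i$ links are present with probability at most $e^{2\ell}\ell^{-i}$.

Multiplying these bounds gives $\emb(A)\le T^{O(\ell+b)}(\nu^K/|\mathcal G_K|)^{k/K}\ell^{c-s-i}$. Finally, counting ports gives $pk=2(k-c)+2i+b+s$, that is, $c-s-i=-\alpha k+(b-s)/2$.
\end{proof}

Expand each factor in \eqref{eq-Phi} as $1+\sqrt2\,\kappa^{-1}\bm G^\pm_{w^j}$, and let $A$ be the set of nodes at which the noise term is taken. For $H\subset[r]$, let $\Phi_H$ collect the terms in which the set of heads in $A$ is $H$.

Every node of $\sigma$ is connected to a root, so distinct nodes read distinct multisets of letters. The noise products are therefore Wick products, and \eqref{eq-wick} applies with sign-preserving bijections. A map on the ports of $A$ preserves letters with probability $1/(n-r)_v$ if it is an embedding, and with probability $0$ otherwise. Hence the $\Phi_H$ are orthogonal, and
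\begin{equation}\label{eq-PhiH}
 \E[\Phi_H^2]=\E_\sigma\sum_{A\text{ with heads }H}\Big(\frac2{\kappa^2}\Big)^k\frac{\emb(A)}{(n-r)_v}.
\end{equation}
Put $W_s=\sum_{|H|=s}\E[\Phi_H^2]$. The term $A=\emptyset$ shows that $W_0\ge1$.

\begin{lemma}\label{lem-heads}
We have $\sum_{s>r/2}W_s=o(1)$.
\end{lemma}
\begin{proof}
Since $d^2/n=O(\ell T^2/\Lambda)=o(\ell)$, we have $(n-r)_v\ge n^ve^{-o(\ell)}$. By Lemma~\ref{lem-emb}, the term of $A$ in \eqref{eq-PhiH} is at most $T^{O(\ell+b)}\Gamma^{-k}\Lambda^{(s-b)/2}$.

At least $2s$ threads of $\sigma$ end at a head in $A$. Each of them either has all its $T$ tops in $A$ or contributes a leg on one of its spine links. Thus $2s\le b+k/T$. Together with \eqref{eq-gain}, this gives
\[
 \Lambda^{s/4}\cdot\Gamma^{-k}\Lambda^{(s-b)/2}\le\Gamma^{-k}\Lambda^{3k/(8T)}\Lambda^{-b/8}\le\Lambda^{-b/8}.
\]
The set $A$ is determined by its heads and the $b$ links that leave it. Therefore
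\[
 \sum_s\Lambda^{s/4}W_s\le T^{O(\ell)}2^r\sum_b\binom{pd}b\big(T^{O(1)}\Lambda^{-1/8}\big)^b\le T^{O(\ell)}\exp\big(\ell\,T^{O(1)}\Lambda^{-1/8}\big)=T^{O(\ell)},
\]
because $T=O(\log\Lambda)$. Since $\ell=O(r)$, we conclude that $\sum_{s>r/2}W_s\le T^{O(\ell)}\Lambda^{-r/8}=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-moment}]
We have $\E\|\varphi\|^2=(n-r+1)\sum_sW_s$. For distinct $y,y'\ge r$, all terms in the expansion of $\E[\varphi_y\varphi_{y'}]$ are nonnegative. Keep those in which $A$ omits head $r$. They equal the corresponding terms of \eqref{eq-PhiH} times the probability $1-v/(n-r)=1-o(1)$ that the labeling of $A$ avoids $y'$. The law of $\sigma$ is symmetric in the heads, so
\[
 \E[\varphi_y\varphi_{y'}]\ge(1-o(1))\sum_s\Big(1-\frac sr\Big)W_s\ge\Big(\frac12-o(1)\Big)\sum_sW_s,
\]
by Lemma~\ref{lem-heads} and $W_0\ge1$. Summing over $y$ and $y'$ completes the proof.
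\end{proof}

\subsection{Proof of the upper bounds in Theorem~\ref{thm-degree}}

In this subsection $r=0$ for detection and $r\in\{1,2\}$ as in the theorem for recovery. The letter $C$ denotes constants that depend only on $p$. Call a degree $d$ \emph{admissible} if $pd-r$ is even. All degrees below are $o(n)$. Define
\[
 f_d=\kappa^{-d}\,\E_w\big[\wick{\bm Y^w}\big],
\]
where $w$ is uniform among the words of all networks with $d$ nodes and root letters $1,\dots,r$. These are the words in which $1,\dots,r$ appear once and every other letter appears twice or not at all.

For $u\in[n]^{pk}$, let $\psi_u(d)$ be $\binom dk$ times the probability that $w$ begins with $u$, and put $\psi^{(k)}=(\psi_u)_u$. When $x=\bm1$,
\[
 f_d=1+\sum_{k=1}^d\kappa^{-k}\sum_u\psi_u(d)\,\wick{\bm G^u}.
\]
Give arrays indexed by $[n]^{pk}$ the norm $\|\psi\|^2=k!\,\theta^{-2k}\sum_u|\psi_u|^2$. The array $\psi^{(k)}$ is invariant under the $k!\,(p!)^k$ bijections in \eqref{eq-wick}. So for $F=\sum_jc_jf_{d_j}$ with distinct $d_j$ and $\sum_jc_j=1$,
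\begin{equation}\label{eq-error}
 \E_\Pb[(F-\chi)^2]=\sum_{k\ge1}\Big\|\sum_jc_j\psi^{(k)}(d_j)\Big\|^2,\qquad
 \E_\Qb[F^2]=\sum_jc_j^2\,\|\psi^{(d_j)}(d_j)\|^2.
\end{equation}

A possible prefix $u$ has \emph{type} $(s,b)$ if it contains $s$ root letters, $b$ other letters that appear once, and $i$ letters that appear twice. Put $h=pk=s+b+2i$ and $v=i+b$. The number of such prefixes is
\[
 N_{s,b}=\binom rs\frac{h!}{2^i\,i!\,b!}\,(n-r)_v .
\]
There are $(pd)_r\,(pd-r-1)!!\,(n-r)_{(pd-r)/2}$ words in all. To complete $u$ to a word, we place the $r-s$ missing roots and the $b$ second copies, and then pair and label the remaining ports. This gives
\begin{equation}\label{eq-rational}
 \psi_u(d)=\binom dk\frac{(pd-h)_{r-s+b}}{(pd)_r\prod_{j=0}^{v-1}(pd-r-1-2j)}\cdot\frac1{(n-r)_v}.
\end{equation}
The right side is a rational function of $d$, and we use it to define $\psi_u(z)$ for complex $z$. Let $V_{k,s,b}(z)$ be the contribution of type $(s,b)$ to $\|\psi^{(k)}(z)\|^2$.

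\begin{lemma}\label{lem-variance}
Let $1\le k=o(n)$. The function $\psi^{(k)}$ is analytic on $|z|\ge4k$ and is $O(|z|^k)$ at infinity. For $|z|=R\ge4k$ and for admissible $d\ge k$,
\begin{align}
 V_{k,s,b}(z)&\le C^k\Big(\frac{D_*k}{R^2}\Big)^{\alpha k}\Big(\frac R{\sqrt{nk}}\Big)^{b-s},\label{eq-crude}\\
 V_{k,s,b}(d)&\le Cd^2e^{Cd^2/n}\Big(\frac{D_*}d\Big)^{\alpha k}\frac{n^{s/2}}{b!}\Big(\frac{p^2d^2}{\sqrt{nk}}\Big)^b.\label{eq-sharp}
\end{align}
Moreover, the network of $w$ is connected with probability tending to $1$ as $d\to\infty$.
\end{lemma}
\begin{proof}
On $|z|=R\ge4k$, each linear factor in the denominator of \eqref{eq-rational} has modulus at least $R$, and each one in the numerator has modulus at most $2pR$. So $|\psi_u(z)|\le C^kR^{k-s-i}/(k!\,n^v)$. Also $N_{s,b}\le C^kk^in^v$ and $\mu^{-1}=CD_*^\alpha$. Hence
\[
 V_{k,s,b}(z)\le C^kD_*^{\alpha k}\,k^{i-k}R^{2(k-s-i)}n^{(s-b)/2}.
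\]
Substituting $i-k=\alpha k-(s+b)/2$ gives \eqref{eq-crude}.

Let $P_{s,b}$ be the probability that the prefix has type $(s,b)$, and put $m=(pd-r)/2$. The law of $w$ is invariant under all permutations of ports, so
\begin{equation}\label{eq-type}
 P_{s,b}=\binom rs\binom mb2^b\binom{m-b}i\Big/\binom{pd}h\le2\,\frac{(pd)^b}{b!}\binom dk^{-p/2}.
\end{equation}
Here we used $\binom{m-b}i^2\le\binom{2m-2b}{2i}\le\binom{pd}h$ and $\binom{pd}{pk}\ge\binom dk^p$. Stirling's bounds give $2^ii!\le3h(h/e)^{h/2}k^{-b/2}$, $k!\le3k(k/e)^k$ and $h!\ge(h/e)^h$. With \eqref{eq-stirling} they yield
\[
 \frac{k!\,\theta^{-2k}}{N_{s,b}}\le Cd^2e^{Cd^2/n}(D_*/k)^{\alpha k}\,b!\,k^{-b/2}n^{(s-b)/2}.
\]
Now \eqref{eq-sharp} follows from $V_{k,s,b}(d)=\binom dk^2P_{s,b}^2\,k!\,\theta^{-2k}/N_{s,b}$ and $\binom dk^{-2\alpha}\le(k/d)^{\alpha k}$.

Finally, by \eqref{eq-type} with $b=0$, the network is disconnected with probability at most $6\sum_{k=1}^{d-1}\binom dk^{-\alpha}$. This tends to $0$ because $\alpha\ge1/2$.
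\end{proof}

\paragraph{The case $D_*\le\log^2n$.}
Choose an admissible $d\in[(1+\epsilon/2)D_r,(1+\epsilon)D_r]$. Then $d\to\infty$ and $d=O(\log^2n)$. Define $f$ like $f_d$, but with $w$ conditioned to be connected. The symmetry behind \eqref{eq-error} is preserved, and each $\psi_u(d)$ at most doubles. For $k<d$ only types with $b\ge1$ survive. These satisfy $b\ge s$, since $r=2$ occurs only for even $p$, where $b\equiv s\pmod2$.

Let $\eta>0$ be a small constant. By \eqref{eq-crude} with $R=d\le\sqrt{nk}$, the terms $k\le\eta d$ contribute at most $\sum_{k\le\eta d}(Ck/d)^{\alpha k}=o(1)$. By \eqref{eq-sharp}, the terms $\eta d<k<d$ contribute at most $d^{C}(1+\epsilon/2)^{-\alpha\eta d}=o(1)$. For $k=d$ the type is $(r,0)$, and by \eqref{eq-sharp} and \eqref{eq-Dr} its contribution is at most
\[
 Cd^2n^{r/2}(D_*/d)^{\alpha d}\le Cd^2(1+\epsilon/2)^{-\alpha d}=o(1).
\]
Thus both quantities in \eqref{eq-error} tend to $0$.

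\paragraph{The case $D_*>\log^2n$.}
We combine degrees so that, for small $k$, essentially only the constant term of the Laurent series of $\psi^{(k)}$ remains.

\begin{lemma}\label{lem-weights}
Let $0<\eta\le\epsilon/100$, $M=\lceil\eta D_*\rceil$ and $B_0=(40e/\epsilon)^2$. For large $n$ there are admissible $d_0<\dots<d_{2M}$ in $[(1+\epsilon/2)D_*,(1+\epsilon)D_*]$ and real $c_j$ such that
\[
 \sum_jc_jd_j^t=\bm1_{\{t=0\}}\ \text{ for all integers }|t|\le M,\qquad \sum_j|c_j|\le B_0^M.
\]
\end{lemma}
\begin{proof}
Take an arithmetic progression with even step $\Delta\ge\epsilon D_*/(10M)$, and let $L_j$ be its Lagrange basis polynomials. Put $c_j=d_j^M[z^M]L_j(z)$. The identities follow by extracting the coefficient of $z^M$ in $z^{M+t}=\sum_jd_j^{M+t}L_j(z)$. Cauchy's estimate on $|z|=d_j$ gives $|c_j|\le(4D_*/\Delta)^{2M}/(j!\,(2M-j)!)$. The sum of these bounds is $(8D_*/\Delta)^{2M}/(2M)!\le B_0^M$.
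\end{proof}

Let $F=\sum_jc_jf_{d_j}$ and $\Psi_k=\sum_jc_j\psi^{(k)}(d_j)$. Choose a constant $\eta'\le1/4$ that is small in terms of $p$ and $\epsilon$, and then $\eta$ small in terms of $p$, $\epsilon$ and $\eta'$. Since $-2\le b-s\le pk$ and $D_*\le n$, \eqref{eq-crude} implies
\begin{equation}\label{eq-circle}
 \|\psi^{(k)}(z)\|^2\le C^k\Big[n\Big(\frac{D_*k}{R^2}\Big)^{\alpha k}+\Big(\frac{R^2}{nk}\Big)^k\Big]\qquad\text{for }|z|=R\ge4k .
\end{equation}

\emph{Suppose $k\le M/p$.} Write $\psi^{(k)}(z)=\sum_{t\le k}\phi_tz^t$ on $|z|\ge4k$. Averaging over the circle of radius $\sqrt{nk}$ and using \eqref{eq-crude} gives $\|\phi_0\|^2\le(CD_*/n)^{\alpha k}$. On the circle of radius $4M$, the right side of \eqref{eq-circle} is at most $nC^M\eta^{-M/2}$. By Lemma~\ref{lem-weights}, only the powers $t<-M$ contribute to $\Psi_k-\phi_0$. Cauchy's estimate then gives
\[
 \|\Psi_k-\phi_0\|\le B_0^M\sqrt n\,C^M\eta^{-M/4}\sum_{t>M}\Big(\frac{4M}{D_*}\Big)^t\le\sqrt n\,\big(CB_0\eta^{3/4}\big)^M\le\sqrt n\,2^{-M}.
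\]

\emph{Suppose $M/p<k\le\eta'D_*$.} Applying \eqref{eq-circle} with $R=d_j$ gives
\[
 \|\Psi_k\|^2\le(CB_0^{2p})^k\Big[n(\eta')^{\alpha k}+\Big(\frac{4pD_*}{\eta n}\Big)^k\Big]\le n2^{-k}.
\]

\emph{Suppose $k>\eta'D_*$.} Now $d_j^2/\sqrt{nk}=o(D_*)$. Summing \eqref{eq-sharp} over $s$ and $b$ gives
\[
 \|\Psi_k\|^2\le B_0^{2M}\max_j\|\psi^{(k)}(d_j)\|^2\le B_0^{2M}n^Ce^{o(D_*)}(1+\epsilon/2)^{-\alpha\eta'D_*}=e^{-\Omega(D_*)}.
\]

The last estimate also bounds $\E_\Qb[F^2]$. Summing over $k\le2D_*$ in \eqref{eq-error} gives $\E_\Pb[(F-\chi)^2]=O((D_*/n)^\alpha)+e^{-\Omega(D_*)}=o(1)$. \qed

\section{Computing the statistic by color coding}\label{sec-color}

\subsection{Proof of Proposition~\ref{prop-compute}}

We use color coding \cite{AYZ95}, as in \cite{HS17,Li25}, with a balanced family of colorings as in \cite{AG10}. Let $m=(pd-r)/2$ be the number of links, and draw $\lceil n^2e^m\rceil$ independent uniform maps $[n]\to[m]$. A given $m$-set is colorful under one map with probability $m!/m^m\ge e^{-m}$. By Chernoff's bound and a union bound, with probability $1-o(1)$ every $m$-set is colorful under the same number of maps, up to a uniform factor $1+o(1)$. Fix such a family.

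Define $\widetilde\varphi$ like $\varphi$, but sum over the maps and keep only the labelings whose link letters are colorful. Up to a common positive factor, this multiplies each term of \eqref{eq-Phi} by $1+o(1)$. When $x=\bm1$, the product of any two terms has nonnegative expectation. Hence Proposition~\ref{prop-moment} also holds for $\widetilde\varphi$.

\emph{Success probability.} Put $X=\langle\widetilde\varphi,x\rangle^2/n-\|\widetilde\varphi\|^2/4$. Then $|X|\le\|\widetilde\varphi\|^2$ and $\E X\ge\frac15\E\|\widetilde\varphi\|^2$. Each $\widetilde\varphi_y$ is a polynomial of degree $d$ in Gaussian variables, so hypercontractivity gives $\|X\|_{L^2}\le\sum_y\|\widetilde\varphi_y\|_{L^4}^2\le3^d\,\E\|\widetilde\varphi\|^2$. By Cauchy--Schwarz, $\Pb(X>0)\ge9^{-d}/25$. This suffices because $d\to\infty$.

\emph{Running time.} Fix a coloring and the root letters. Since $\sigma$ is uniform, we need a plain sum over networks and colorful labelings. We may let the spine out-ports of each layer be joined to the next layer, or to the heads, by an arbitrary bijection. This only renumbers the gadgets within each layer, and so multiplies the sum by $(g!)^T$.

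Process the gadgets one at a time, layer by layer, and then the heads. A link is \emph{open} if exactly one of its ends has been processed. A \emph{state} consists of the set of colors used and the unordered set of letters on open links. Each such letter carries one of $K+6$ tags: initial, final, spine link from the current or from the previous layer, or regular link with its age in layers, capped at $K+1$.

A transition chooses a gadget and the letters and tags on its ports, and multiplies by the corresponding tensor entries. Each letter either is a non-root letter of an unused color, or closes an open link whose tag is permitted at that port by Definition~\ref{def-network}. Runs that end with no open link correspond bijectively to networks with colorful labelings. So dynamic programming computes the sum, with $n^{O(1)}$ transitions per state.

During a layer $t\le T_0$, at most $Jt$ pool out-ports have been processed, and at most $J(T_0-t+1)+g$ ports of initial links have not. During a layer $t>T_0$, no initial link is open, and at least $J(t-1-T_0)$ of the at most $Jt$ processed pool out-ports have been used. At most $g$ spine links are open at any time. We may therefore discard all states with more than
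\[
 J(T_0+3)=\big(1+(K+4)/B\big)\ell
\]
open links. This leaves at most $2^m(e(K+6)\Lambda)^{J(T_0+3)}$ states. Summing over colorings and coordinates, and using $(2e)^m\le e^{pd}$, gives the stated time. \qed

\subsection{Proof of Theorem~\ref{thm-algorithm}}

\emph{Running time.} By \eqref{eq-size}, $d\le6\ell\log\Lambda/(\gamma B)$. Since $\gamma$, $\rho$ and $K$ do not depend on $B$, we can choose $B$ so large that all repetitions together take time $n^{O(1)}\Lambda^{(1+\epsilon)\ell}$. We have $\ell_*\le\ell\le(1+\epsilon)(1-\epsilon)^{-2/\alpha}\ell_*+O(1)$. Taking $\epsilon$ small in terms of $\epsilon_0$ gives the claim.

\emph{Amplification.} Fix $x$, put $\bar x=x/\sqrt n$, and call a candidate $u$ \emph{good} if $|\langle u,\bar x\rangle|>1/2$. We use Borell's reverse hypercontractivity \cite{Bor82} in its two-function form (see \cite{MOS13}): if $\xi,\xi'$ are $\rho$-correlated standard Gaussian vectors and $F_1,F_2\ge0$, then $\E[F_1(\xi)F_2(\xi')]\ge\|F_1\|_{1-\rho}\|F_2\|_{1-\rho}$.

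Let $\tau=20^{-d/(1-\rho)}$. Let $\mathcal B$ be the event that, given $\bm Y_1$, one repetition produces a good candidate with probability at most $\tau$. Take $F_1=\bm1_{\mathcal B}$, and let $F_2\in[0,1]$ be the probability of a good candidate given $\rho\bm Y_1+\sqrt\epsilon\,\bm G'$. Proposition~\ref{prop-compute} gives $\E F_2\ge10^{-d}$, so
\[
 \tau\ge\E[F_1F_2]\ge\big(\Pb(\mathcal B)\,10^{-d}\big)^{1/(1-\rho)}.
\]
Thus $\Pb(\mathcal B)\le2^{-d}$. Outside $\mathcal B$, some candidate is good with probability at least $1-e^{-n}$.

\emph{Rounding.} This step is the power iteration of \cite{RM14}. A standard net argument shows that $\sup_{\|u\|=1}\|\bm G[u]\|=O(\sqrt n)$ with probability $1-o(1)$, and $\sqrt n=o(\lambda n^{p/4})$ by \eqref{eq-range}. So under $\Qb$ no candidate passes the test in Step~3. Under $\Pb$, uniformly over unit vectors $u$,
\[
 \big\|\bm Y_1[u]-\rho\lambda n^{p/4}\langle u,\bar x\rangle^{p-1}\bar x\big\|=o(\lambda n^{p/4}).
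\]
Hence every good candidate passes, and every candidate that passes gives $|\langle u',\bar x\rangle|=1-o(1)$.

Since $\bm Y_2$ is independent of $u'$, the $i$-th coordinate of $\bm Y_2[u']$ is conditionally Gaussian with variance at most $p!$. Its mean is $\pm(1-o(1))\sqrt{\epsilon\lambda^2n^\alpha}\,x_i$, with the same sign for all $i$. Up to this global sign, each coordinate of $\widehat x$ is wrong with probability $\exp(-\Omega(\lambda^2n^\alpha))$. Markov's inequality gives strong recovery, and a union bound gives the claim on exact recovery. \qed

\appendix

\section{Proof of the lower bounds in Theorem~\ref{thm-degree}}

The tensor $\bm Y$ is a linear function of $\bm Z=\theta x^{\otimes p}+\widetilde{\bm G}$, whose noise is i.i.d. It therefore suffices to treat polynomials in $\bm Z$.

\subsection{Detection}

By \cite{KWB22}, the supremum of $(\E_\Pb f-\E_\Qb f)^2/\operatorname{Var}_\Qb f$ over $\deg f\le D$ equals $\sum_{d=1}^D\theta^{2d}\,\E\langle x,x'\rangle^{pd}/d!$, where $x'$ is an independent copy of $x$. The odd moments vanish, and the even ones are at most $n^{pd/2}(pd-1)!!$. By \eqref{eq-stirling}, the sum is at most $\sqrt2\sum_{d=1}^D(d/D_*)^{\alpha d}$. For $D\le(1-\epsilon)D_*$ and $D_*\to\infty$, this tends to $0$ by dominated convergence.

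\subsection{Recovery}

For $w\in([n]^p)^d$, let $\operatorname{cum}(w)$ be the joint cumulant of $\chi,x^{w^1},\dots,x^{w^d}$. The bound of Schramm and Wein \cite[Theorem~2.2]{SW22} states that
\begin{equation}\label{eq-SW}
 1-\inf_{\deg f\le D}\E[(f-\chi)^2]\le\sum_{d=1}^D\frac{\theta^{2d}}{d!}\sum_w\operatorname{cum}(w)^2.
\end{equation}
Add a node $0$ with $r$ ports, carrying the letters $1,\dots,r$. For a pairing $\sigma$ of all $pd+r$ ports, write $\sigma\sim w$ if paired ports carry equal letters. Let $M(w)$ be the number of such pairings, and let $c(\sigma)$ be the number of components of $\sigma$ that do not contain node $0$. We only consider pairings with no loop at node $0$, since no other pairing satisfies $\sigma\sim w$.

By the moment--cumulant formula, $|\operatorname{cum}(w)|$ is at most the number of ordered partitions of $\{0,\dots,d\}$, with $0$ in the first block, such that each letter appears an even number of times in each block. For every such partition, some $\sigma\sim w$ has all its links inside blocks. A given $\sigma$ serves at most $2^{c(\sigma)}c(\sigma)!$ ordered partitions. Hence
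\[
 |\operatorname{cum}(w)|\le\sum_{\sigma\sim w}2^{c(\sigma)}c(\sigma)!.
\]

Let $\operatorname{ex}(w)$ be $(pd+r)/2$ minus the number of distinct letters. By independence, the cumulant vanishes unless shared letters connect all the nodes. In that case $c(\sigma)\le\operatorname{ex}(w)$, because a letter carried by $t$ links joins at most $t$ components. For any constant $\zeta\ge1$, Cauchy--Schwarz thus gives
\begin{equation}\label{eq-cum}
 \sum_w\operatorname{cum}(w)^2\le\sum_\sigma(4/\zeta)^{c(\sigma)}\big(c(\sigma)!\big)^2\sum_{w\sim\sigma}M(w)\,\zeta^{\operatorname{ex}(w)}.
\end{equation}
To bound the inner sum, label one at a time the $(pd-r)/2$ links that avoid node $0$. A new letter leaves $M\zeta^{\operatorname{ex}}$ unchanged. A letter already on $t$ links multiplies it by $(2t+1)\zeta\le3t\zeta$. So the inner sum is at most $(n+3\zeta pd)^{(pd-r)/2}$.

Next, classify $\sigma$ by its component sizes $d_0,d_1,\dots,d_c$, where $d_0$ counts the other nodes in the component of node $0$. The number of pairings with $c(\sigma)=c$ is at most
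\[
 \frac1{c!}\sum_{d_0+\dots+d_c=d}\frac{d!}{d_0!\cdots d_c!}\,(pd_0+r-1)!!\prod_{j=1}^c(pd_j-1)!!.
\]
For $j\ge1$ the number $pd_j$ is even and positive, so $\alpha d_j\ge1$. Using \eqref{eq-stirling} and $(pd_0+r-1)!!\le Cd\,(pd_0/e)^{pd_0/2}$, we get
\begin{equation}\label{eq-components}
 \frac{\mu^d}{d!}\sum_\sigma(4/\zeta)^{c(\sigma)}\big(c(\sigma)!\big)^2\le Cd\Big(\frac d{D_*}\Big)^{\alpha d}\sum_{c=0}^d(6/\zeta)^c\,c!\sum_{d_1+\dots+d_c\le d}\ \prod_{j=1}^c\Big(\frac{d_j}d\Big)^{\alpha d_j}.
\end{equation}
If $k\le d/2$ and $\alpha k\ge1$, then $(k/d)^{\alpha k}\le2^{1-\alpha k}k/d$, and these terms sum to at most $C/d$. At most one $d_j$ exceeds $d/2$. So the innermost sum in \eqref{eq-components} is at most $2d^3(C/d)^c$. Since $c!\le d^c$, for a large constant $\zeta$ the right side of \eqref{eq-components} is at most $Cd^4(d/D_*)^{\alpha d}$.

Combining this with \eqref{eq-cum}, the right side of \eqref{eq-SW} is at most
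\[
 Cn^{-r/2}\sum_{d\le D}d^4\Big(1+\frac{3\zeta pd}n\Big)^{pd/2}\Big(\frac d{D_*}\Big)^{\alpha d}.
\]
For $d\le(1-\epsilon)D_r$, \eqref{eq-Dr} gives $(d/D_*)^{\alpha d}\le(1-\epsilon)^{\alpha d}n^{(1-\epsilon)r/2}$. Since $D_r=o(n)$, the whole expression is $O(n^{-\epsilon r/2})$. \qed

\section{Proof of Proposition~\ref{prop-kikuchi}}

Let $q=p/2$ and $N=\binom Lq$, and divide the Kikuchi matrix by $(N\binom{n-L}q)^{1/2}$. The signal part is conjugate to a multiple of the adjacency matrix of a regular graph, and its squared norm tends to $\lambda^2N/q!$.

Let $\mathcal T$ be the monoid generated by the $q$-subsets of $[L]$, in which two generators commute when they are disjoint. On $\ell^2(\mathcal T)$ define $S\delta_t=\sum_a\delta_{ta}$, where $a$ runs over the generators. By \cite[Theorem~1.5]{BKN26}, the spectral moments of the normalized noise part converge in probability to those of $N^{-1/2}(S+S^*)$ in the state $\delta_\emptyset$. As noted there, its norm is consequently at least $N^{-1/2}\|S+S^*\|-o(1)$ with probability $1-o(1)$.

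Let $h_d$ be the number of elements of $\mathcal T$ of length $d$. In the normal form of \cite{CF69}, such an element is a sequence of layers of disjoint sets, in which each set after the first layer meets a set of the previous layer. Choose one such meeting point for each set. This gives a forest of $q$-ary trees with $d$ nodes. There are $O_L(1)$ first layers, and for each of them at most $\binom{qd}d\le\beta^d$ forests. Each further set is determined by its other $q-1$ points. Hence
\[
 h_d\le O_L(1)\,\Big(\frac{\beta L^{\alpha}}{(q-1)!}\Big)^d.
\]

The vectors $\xi_j=S^j\delta_\emptyset$ are orthogonal, and $\|\xi_d\|\ge N^d/\sqrt{h_d}$ by Cauchy--Schwarz. Testing $S+S^*$ on $\sum_{j\le d}\xi_j/\|\xi_j\|$ and applying the AM--GM inequality gives
\[
 \|S+S^*\|\ge\frac2{d+1}\sum_{j<d}\frac{\|\xi_{j+1}\|}{\|\xi_j\|}\ge\frac{2d}{d+1}\,\|\xi_d\|^{1/d}.
\]
Letting $d\to\infty$, the squared norm of the noise part is at least $4N(q-1)!/(\beta L^\alpha)-o(1)$. Since $\nu=q!\,(q-1)!$, its ratio to the squared norm of the signal part is at least $4(\ell_*/L)^\alpha-o(1)>1$. \qed

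\end{document}
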